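# A short proof of the large surface tension limit for a planar ideal drop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disconzi and Ebin proved that the free boundary Euler flow of an initially circular drop converges, as the surface tension $k$ tends to infinity, to the Euler flow in the fixed disc. We give a short proof based on one linear energy inequality for the curvature and one div–curl estimate. The proof works on every finite time interval and gives the rate $k^{-1/2}$ in $C^1_tH^{9/2}_x$.

## 1. Introduction

A bounded planar domain whose boundary has constant curvature is a disc. After a translation and a dilation, which multiplies $k$ by a constant, we may take it to be the unit disc $\Omega$. Write $S=\partial\Omega$. In Lagrangian coordinates, the free boundary Euler equations are

$$
\ddot\eta=-\nabla_\eta q,\quad \det D\eta=1\ \text{ in }\Omega,\qquad q=k\kappa\ \text{ on }S,\qquad \eta(0)=\mathrm{id},\quad \dot\eta(0)=u_0. \tag{1}
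$$

Here $\eta(t):\overline\Omega\to\mathbb R^2$ is an embedding, $q=p\circ\eta$ is the pressure, $\nabla_\eta=(D\eta)^{-T}\nabla$, and $\kappa=\kappa(\eta)$ is the curvature of the curve $\eta|_S$.

We call a solution *continuous* if $\eta\in C^1_tH^{9/2}$ and $q\in C^0_tH^4$. We call it *bounded* if $\eta\in W^{1,\infty}_tH^{9/2}$ and $q\in L^\infty_tH^4$. The norm of $H^r(\Omega)$ is written $\|\cdot\|_r$.

**Theorem.** *Let $u_0\in H^{9/2}(\Omega;\mathbb R^2)$ be divergence free and tangent to $S$. Let $\zeta\in C^1([0,\infty);H^{9/2})$ be the Lagrangian Euler flow in the fixed disc with $\zeta(0)=\mathrm{id}$ and $\dot\zeta(0)=u_0$. For each $k>0$, let $(\eta_k,q_k)$ be a continuous solution of (1) on a maximal interval $[0,T_k)$.*

*For every $T>0$ there are $k_0$ and $C$ such that, for all $k\ge k_0$, we have $T_k>T$ and*

$$
\sup_{0\le t\le T}\Big(\|\eta_k-\zeta\|_{9/2}+\|\dot\eta_k-\dot\zeta\|_{9/2}\Big)\le Ck^{-1/2}.
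$$

### Previous results

The main theorem of Disconzi and Ebin [3, Theorem 1.1] gives $T_k\ge T$ for large $k$, and convergence in this norm, for *some* $T>0$. It assumes that $u_0\in H^{11/2}$ and that $\eta_k$ lies in a special class $\mathscr E$ of embeddings. The proof factors $\eta=(\mathrm{id}+\nabla f)\circ\beta$ through a Monge–Ampère equation, expands length and curvature in $f$, and improves a family of decay exponents by iteration.

The only other proof I know is in their later paper [4]. It treats three dimensions and data in $H^s$, $s>7/2$, and the authors note that it also works in the plane. It needs neither the extra derivative nor the hypothesis on $\mathscr E$, and it also constructs the solutions. It uses the same factorization, together with pseudodifferential operators, semigroup theory and an iteration scheme. Its convergence theorem is stated for small $T$ and without a rate.

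### What is new

The main contribution is the proof, which uses no factorization and computes no commutators. It has two steps.

1. The curvature solves $\ddot\kappa+kA\kappa=R$, where $A$ is a positive operator of order three. The basic energy inequality, applied to difference quotients in time, gives $\dot\kappa=O(k^{-1/2})$.
2. The velocity is determined by its divergence, its vorticity, its mean and $\dot\kappa$. The first three are the same for $\eta$ and $\zeta$, so Gronwall's inequality finishes the argument.

The Theorem contains [3, Theorem 1.1]. The arbitrary time $T$ and the rate go beyond the theorems stated in [3, 4]. Section 6 shows that the hypothesis on $\mathscr E$ holds automatically and that the rate is sharp.

Several ideas are borrowed. The smooth dependence of Lagrangian operators on the flow map comes from Ebin and Marsden [6]. The use of a second-order evolution equation for the curvature follows Shatah and Zeng [10]. A related linear boundary equation appears in [2, 4]. Estimating a time derivative for well-prepared data is familiar from the incompressible limit [5, 8]. For the general theme of strong constraining forces, see [5, 11].

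### Results used

We use the following standard facts; see [6, 7, 9].

* The trace and product theorems for Sobolev spaces. In particular, $H^{7/2}(\Omega)$ is an algebra acting by multiplication on $H^r(\Omega)$ for $0\le r\le 7/2$ and $r=-1$. For $l\ge1$, $H^l(S)$ is an algebra acting on $H^r(S)$ for $0\le r\le l$.
* Composition with an $H^{9/2}$ diffeomorphism of planar domains is an isomorphism of $H^r$ for $0\le r\le9/2$. The same holds for $H^4$ diffeomorphisms of circles and $0\le r\le4$.
* Elliptic regularity for the Dirichlet and Neumann problems on the disc. Writing $v=\nabla\phi+\nabla^\perp\psi$ with $\psi|_S=0$, it gives

$$
\|v\|_{9/2}\le C\big(\|\operatorname{div}v\|_{7/2}+\|\operatorname{curl}v\|_{7/2}+\|v\cdot x\|_{H^4(S)}\big). \tag{2}
$$

Like [3], we also use local existence for a fixed $k$.

**Local existence** (Coutand and Shkoller [1, Theorems 1.1 and 1.3]). *Fix $k>0$. For a bounded initial domain with boundary of class $H^{11/2}$ and a divergence free initial velocity in $H^{9/2}$, the free boundary problem has a bounded solution on some time interval.*

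We use this once, to restart a solution. We need neither uniqueness nor any information about the length of the interval.

## 2. Operators depending on an embedding

Let $V^r=H^r(S)/\mathbb R$, with quotient norm $[\,\cdot\,]_r$. Fix $T$. The set $K=\zeta([0,T])$ is compact in $H^{9/2}$ and consists of area-preserving diffeomorphisms of $\overline\Omega$. In this section, $\eta$ is any map close to $K$ in $H^{9/2}$. Such a map is an orientation-preserving embedding.

**Interior operators.** Let $\operatorname{div}_\eta$, $\operatorname{curl}_\eta$ and $\Delta_\eta$ be the usual operators on $\eta(\Omega)$, pulled back to $\Omega$. Let $\Delta_\eta^{-1}$ be the inverse with zero boundary values, and let $\mathcal Hf$ be the $\Delta_\eta$-harmonic extension of a function $f$ on $S$. Put

$$
Gv=Dv\,(D\eta)^{-1},\qquad P[v,w]=-\Delta_\eta^{-1}\operatorname{tr}(Gv\,Gw).
$$

**Curvature.** Let $\alpha$ be the angle on $S$. Put $ds=|\eta_\alpha|\,d\alpha$, $\partial_s=|\eta_\alpha|^{-1}\partial_\alpha$ and $\tau=\eta_s$. With $n$ the outer unit normal, $\tau_s=-\kappa n$ and $n_s=\kappa\tau$.

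When $\eta$ is varied in the direction $v$, the variations of $\partial_s$, $\tau$ and $n$ are $-(\tau\cdot v_s)\partial_s$, $(n\cdot v_s)n$ and $-(n\cdot v_s)\tau$. Hence the derivative $B=\kappa'(\eta)$ of $\kappa=-n\cdot\tau_s$ is

$$
Bv=-(n\cdot v_s)_s-\kappa\,\tau\cdot v_s=-(\partial_s^2+\kappa^2)(v\cdot n)+\kappa_s\,v\cdot\tau. \tag{3}
$$

We apply $B$ to vector fields on $\Omega$ by taking traces. Define

$$
Q[v,w]=\kappa''(\eta)[v,w]-B\nabla_\eta P[v,w],\qquad
\Lambda v=\Big(\operatorname{div}_\eta v,\ \operatorname{curl}_\eta v,\ Bv,\ \int_\Omega v\,dx\Big).
$$

The map $Q$ is symmetric. We regard $\Lambda$ as taking values in $Y=H^{7/2}(\Omega)\times H^{7/2}(\Omega)\times V^2\times\mathbb R^2$.

**The third-order operator.** Let $\mathcal Nf=n\cdot\nabla_\eta\mathcal Hf|_S$ be the Dirichlet-to-Neumann operator. Put

$$
Lf=-f_{ss}-\kappa^2f+\eta\cdot\int_S f\eta\,ds,\qquad A=L\mathcal N.
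$$

The last term of $L$ removes the kernel caused by translations. Define the symmetric forms

$$
m(f,g)=\int_\Omega\nabla_\eta\mathcal Hf\cdot\nabla_\eta\mathcal Hg\,\det D\eta\,dx,\qquad
a(f,g)=\int_S (L\mathcal Nf)\,\mathcal Ng\,ds.
$$

In $a$ we integrate by parts once, so that only $\mathcal Nf,\mathcal Ng\in H^1(S)$ is needed. Green's formula gives

$$
m(f,g)=\int_S f\,\mathcal Ng\,ds\quad(f\in H^{1/2},\ g\in H^2),\qquad
a(f,g)=m(Af,g)\quad(f\in H^{7/2},\ g\in H^2). \tag{4}
$$

All of $A$, $m$ and $a$ vanish on constants.

**Lemma 1.** *There is $\delta\in(0,1)$ with the following properties. On $U=\{\eta:\operatorname{dist}_{H^{9/2}}(\eta,K)<\delta\}$, the objects below are smooth functions of $\eta$, bounded together with their first derivatives in the indicated norms:*

$$
\begin{gathered}
\kappa\in H^2(S),\qquad \kappa_s\in H^1(S),\qquad B:H^{r+2}(S)\to H^r(S)\quad(r=\tfrac12,2),\\
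\nabla_\eta:H^4(\Omega)\to H^3(\Omega),\qquad \mathcal H:H^{7/2}(S)\to H^4(\Omega),\\
P:H^{9/2}(\Omega)\times H^3(\Omega)\to H^4(\Omega),\qquad Q:H^{9/2}(\Omega)\times H^3(\Omega)\to H^{1/2}(S),\\
m:V^{1/2}\times V^{1/2}\to\mathbb R,\qquad a:V^2\times V^2\to\mathbb R,\\
A:V^{7/2}\to V^{1/2},\qquad \Lambda:H^{9/2}(\Omega)\to Y.
\end{gathered}
$$

*Moreover, there is $c>0$ such that, throughout $U$,*

$$
m(f,f)\ge c[f]_{1/2}^2,\quad a(f,f)\ge c[f]_2^2,\quad [Af]_{1/2}\ge c[f]_{7/2},\quad \|\Lambda v\|_Y\ge c\|v\|_{9/2}. \tag{5}
$$

*Proof.* By compactness, it suffices to work near one point $\xi\in K$.

*Smoothness.* Products are smooth operations in the Sobolev algebras, as are reciprocals and square roots of positive functions. Hence

$$
(D\eta)^{-1}\in H^{7/2}(\Omega),\qquad |\eta_\alpha|^{\pm1},\tau,n\in H^3(S),\qquad \kappa\in H^2(S),\qquad\kappa_s\in H^1(S)
$$

depend smoothly on $\eta$. So does the operator

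$$
f\mapsto(\Delta_\eta f,f|_S):\quad H^r(\Omega)\to H^{r-2}(\Omega)\times H^{r-1/2}(S),\qquad r=1,\tfrac52,4.
$$

At $\eta=\xi$ this operator is invertible, because composition with $\xi$ conjugates it to the Dirichlet problem on the disc. (On $H^{-1}$, composition is defined by duality.) Its inverse therefore exists and is smooth near $\xi$. This gives the smoothness of $\mathcal H$ and $\Delta_\eta^{-1}$ in these spaces, and of $\mathcal N:V^r\to H^{r-1}(S)$ for $r=2,\frac72$.

The remaining objects are built from these by products, derivatives and traces. For $B$, use the first expression in (3). For $P$, use $H^{7/2}\cdot H^2\subset H^2$. For $Q$, note that the traces of $w$ and $\nabla_\eta P[v,w]$ lie in $H^{5/2}(S)$, and that $\kappa''(\eta)[v,\cdot]$ is the derivative in the direction $v$ of $B:H^{5/2}(S)\to H^{1/2}(S)$.

*Lower bounds.* First let $\eta=\mathrm{id}$. On the Fourier mode $e^{ij\alpha}$, the operator $\mathcal N$ is multiplication by $|j|$, and $L$ is multiplication by $j^2-1+\pi\mathbf 1_{|j|=1}$. The latter is comparable to $j^2$ for $j\ne0$. This gives the first three bounds.

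For the fourth, put $g=v\cdot x|_S$. By (3), $Bv=-g_{\alpha\alpha}-g$, so $[Bv]_2$ controls the part of $g$ with $|j|\ge2$ in $H^4(S)$. The other modes are controlled by

$$
\int_S g\,d\alpha=\int_\Omega\operatorname{div}v\,dx,\qquad
\int_S g\,x\,d\alpha=\int_\Omega(v+x\operatorname{div}v)\,dx.
$$

Now apply (2).

Since $\xi$ maps $\Omega$ onto itself and preserves area, $m,a,A,\Lambda$ at $\xi$ are the pullbacks of their values at $\mathrm{id}$. So (5) holds at $\xi$. By continuity in operator norm, it holds near $\xi$ with a smaller $c$. ∎

## 3. The equations for the velocity and the curvature

In Sections 3 and 4, $(\eta,q)$ is a bounded solution of (1) on $[0,b]$ with

$$
\eta(t)\in U,\qquad \|\dot\eta(t)\|_{9/2}\le M.
$$

Constants $C$ depend only on $U$, $M$ and an upper bound for $b$. **They do not depend on $k$.** Along the solution, every object in Lemma 1 is Lipschitz in $t$ with constant $C$.

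By (1), $\dot\eta$ is Lipschitz in $H^3$. Since $\kappa=q|_S/k$ and $\dot\kappa=B\dot\eta$, we have

$$
\kappa\in L^\infty_tH^{7/2}(S),\qquad \dot\kappa\in L^\infty_tH^2(S),\qquad \ddot\kappa\in L^\infty_tH^{1/2}(S), \tag{6}
$$

so far with no uniformity in $k$. Also $\kappa(0)=1$. Since $u_0$ is tangent to $S$, (3) gives $\dot\kappa(0)=0$.

**Lemma 2.** *The solution satisfies*

$$
\Lambda\dot\eta=(0,\ \operatorname{curl}u_0,\ \dot\kappa,\ 0), \tag{7}
$$

$$
\ddot\kappa+kA\kappa=R,\qquad\text{where } R=Q[\dot\eta,\dot\eta]-k\kappa_s^2. \tag{8}
$$

*The function $R$ is Lipschitz in $V^{1/2}$, and*

$$
[R(0)]_{1/2}\le C,\qquad [\dot R]_{1/2}\le C\big(1+k[\kappa]_{7/2}\big)\quad\text{a.e.} \tag{9}
$$

*Proof.* The velocity gradient $Z=G\dot\eta$ is trace free because $\det D\eta=1$. By (1),

$$
\dot Z=-Z^2-(D^2p)\circ\eta. \tag{10}
$$

The square of a trace-free $2\times2$ matrix is a multiple of the identity. So $\dot Z$ is symmetric, and $\operatorname{curl}_\eta\dot\eta$ is constant in time. Next, $\int_\Omega u_0\,dx=0$ because $u_0$ is divergence free and tangent to $S$, and

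$$
\frac d{dt}\int_\Omega\dot\eta\,dx=-k\int_S\kappa n\,ds=k\int_S\tau_s\,ds=0.
$$

This proves (7).

The trace of (10) gives $\Delta_\eta q=-\operatorname{tr}Z^2$. Thus

$$
q=k\mathcal H\kappa+P[\dot\eta,\dot\eta],\qquad\text{and hence}\qquad \|\ddot\eta\|_3\le C\big(1+k[\kappa]_{7/2}\big). \tag{11}
$$

Differentiating $\dot\kappa=B\dot\eta$, we get

$$
\ddot\kappa=\kappa''(\eta)[\dot\eta,\dot\eta]+B\ddot\eta=Q[\dot\eta,\dot\eta]-kB\nabla_\eta\mathcal H\kappa.
$$

On $S$ we have $\nabla_\eta\mathcal H\kappa=(\mathcal N\kappa)n+\kappa_s\tau$. The components of $\eta$ are $\Delta_\eta$-harmonic, so $\mathcal N\eta=n$. By (4) and the symmetry of $m$,

$$
\int_S(\mathcal N\kappa)\eta\,ds=\int_S\kappa n\,ds=0.
$$

So the last term of $L$ vanishes on $\mathcal N\kappa$, and (3) gives $B\nabla_\eta\mathcal H\kappa=A\kappa+\kappa_s^2$. This proves (8).

Finally, $R(0)=Q[u_0,u_0]$ is bounded independently of $k$. By symmetry,

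$$
Q[v,v]-Q[w,w]=Q[v+w,v-w].
$$

Together with Lemma 1, this shows that $Q[\dot\eta,\dot\eta]$ is Lipschitz in $H^{1/2}(S)$, with derivative of norm at most $C(1+\|\ddot\eta\|_3)$. Also, $\kappa_s$ is Lipschitz in the algebra $H^1(S)$ with constant $C$, so

$$
\|\partial_t(k\kappa_s^2)\|_{H^1(S)}\le Ck\|\kappa_s\|_{H^1(S)}\le Ck[\kappa]_2.
$$

With (11), these bounds give (9). ∎

## 4. The uniform estimate

**Lemma 3.** *Let $I\subset[0,b]$ be a closed interval. Suppose that $f\in L^\infty(I;V^{7/2})$, $\dot f\in L^\infty(I;V^2)$ and $\ddot f\in L^\infty(I;V^{1/2})$. Put*

$$
F=\ddot f+kAf,\qquad E_f=[\dot f]_{1/2}+\sqrt k\,[f]_2.
$$

*Then, for any $t_0\in I$,*

$$
\sup_I E_f\le C\Big(E_f(t_0)+\int_I[F]_{1/2}\,dt\Big).
$$

*Proof.* The function $e=m(\dot f,\dot f)+k\,a(f,f)$ is Lipschitz. By Lemma 1, it is comparable to $E_f^2$. By (4),

$$
\dot e=2m(F,\dot f)+\dot m(\dot f,\dot f)+k\,\dot a(f,f).
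$$

Therefore $|\dot e|\le C[F]_{1/2}\sqrt e+Ce$. Apply Gronwall's inequality to $\sqrt{e+\varepsilon}$ and let $\varepsilon\to0$. ∎

We apply this to the difference quotient $f_h(t)=(\kappa(t)-\kappa(t-h))/h$, which has the required regularity by (6). By (8), it solves $\ddot f_h+kAf_h=F_h$, where

$$
F_h(t)=\frac{R(t)-R(t-h)}h-k\,\frac{A(t)-A(t-h)}h\,\kappa(t-h). \tag{12}
$$

**Proposition 4.** *For almost every $t\in[0,b]$,*

$$
X(t):=\sqrt k\,[\dot\kappa(t)]_2+k[\kappa(t)]_{7/2}\le C.
$$

*Proof.* For $t<0$, set $\kappa=1$, $R=0$ and $A=A(0)$. Since $\kappa(0)=1$ and $\dot\kappa(0)=0$, both (6) and the equation $\ddot\kappa+kA\kappa=R$ remain true across $t=0$. For $h>0$ we have $E_{f_h}(0)=0$.

The $L^1(0,t;V^{1/2})$ norm of the first term in (12) is at most the total variation of $R$ on $(-\infty,t]$. That variation is $[R(0)]_{1/2}+\int_0^t[\dot R]_{1/2}$, and it also bounds $[R(t)]_{1/2}$. The second term in (12) has norm at most $Ck[\kappa(t-h)]_{7/2}$. Hence (9) gives

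$$
[R(t)]_{1/2}+\int_0^t[F_h]_{1/2}\le C\Big(1+\int_0^tX\Big).
$$

Apply Lemma 3 on $[0,t]$ with $t_0=0$, and let $h\downarrow0$. Lipschitz maps into Hilbert spaces are differentiable almost everywhere, so for almost every $t$,

$$
[\ddot\kappa(t)]_{1/2}+\sqrt k\,[\dot\kappa(t)]_2\le C\Big(1+\int_0^tX\Big).
$$

By (5) and (8), $k[\kappa]_{7/2}\le C([R]_{1/2}+[\ddot\kappa]_{1/2})$. Thus $X(t)\le C(1+\int_0^tX)$, and Gronwall's inequality applies. ∎

The next lemma is needed only because [1] produces bounded solutions, while the Theorem concerns continuous ones. Here $k$ is fixed.

**Lemma 5.** *The solution $(\eta,q)$ is continuous on $[0,b]$. Moreover, $\kappa\in C^0_tH^{7/2}$ and $\dot\kappa\in C^0_tH^2$, so Proposition 4 holds for every $t$.*

*Proof.* Let $I$ be either closed half of $[0,b]$, and let $h\to0$ with the sign that keeps $I-h$ inside $[0,b]$. By dominated convergence and the continuity of translation in $L^1$,

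$$
F_h\to\dot R-k\dot A\kappa\quad\text{in }L^1(I;V^{1/2}).
$$

Choose $t_0\in I$ at which $(\kappa,\dot\kappa)$ is differentiable in $V^2\times V^{1/2}$. Lemma 3, applied to $f_h-f_{h'}$, shows that $(f_h,\dot f_h)$ is uniformly Cauchy on $I$ in that space.

So $\dot\kappa$ is continuous in $V^2$ and $\ddot\kappa$ is continuous in $V^{1/2}$ on $I$. Since $A$ and $\Lambda$ are continuous in $t$ and bounded below, (8) and (7) show that $\kappa$ is continuous in $V^{7/2}$ and $\dot\eta$ is continuous in $H^{9/2}$. The means of $\kappa$ and $\dot\kappa$ are continuous by (6). Finally, $q$ is continuous in $H^4$ by (11). ∎

## 5. Proof of the Theorem

Fix $T$, take $\delta$ and $U$ from Lemma 1, and let $M=1+\max_{[0,T]}\|\dot\zeta\|_{9/2}$. Write $\eta=\eta_k$ and

$$
d(t)=\|\eta(t)-\zeta(t)\|_{9/2}+\|\dot\eta(t)-\dot\zeta(t)\|_{9/2}.
$$

This function is continuous, and $d(0)=0$.

**Convergence.** Suppose that $b\le T$, $b<T_k$ and $d\le\delta/2$ on $[0,b]$. Then Sections 3 and 4 apply on $[0,b]$.

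The flow $\zeta$ is incompressible and transports its vorticity. It also satisfies $\kappa(\zeta)\equiv1$ and $\int_\Omega\zeta\,dx\equiv0$. Therefore

$$
\Lambda_\zeta\dot\zeta=(0,\ \operatorname{curl}u_0,\ 0,\ 0),
$$

where the subscript shows the embedding at which $\Lambda$ is evaluated. Subtracting this from (7) gives

$$
\Lambda_\eta(\dot\eta-\dot\zeta)=(\Lambda_\zeta-\Lambda_\eta)\dot\zeta+(0,0,\dot\kappa,0).
$$

The segment from $\zeta(t)$ to $\eta(t)$ lies in $U$. So Lemma 1 and Proposition 4 yield

$$
\|\dot\eta-\dot\zeta\|_{9/2}\le C\|\eta-\zeta\|_{9/2}+Ck^{-1/2}.
$$

By Gronwall's inequality,

$$
d\le C_*k^{-1/2}\quad\text{on }[0,b], \tag{13}
$$

with $C_*$ independent of $k$ and $b$.

Choose $k_0$ so that $C_*k_0^{-1/2}<\delta/2$, and let $k\ge k_0$. By (13), there is no first time in $[0,T]\cap[0,T_k)$ at which $d=\delta/2$. Hence the bound (13) holds on all of $[0,T]\cap[0,T_k)$.

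**Lifespan.** Suppose that $T_k\le T$ for some $k\ge k_0$. By (13), Proposition 4 and (11), the quantities

$$
\|\dot\eta\|_{9/2},\qquad \|\ddot\eta\|_3,\qquad \|\kappa\|_{H^{7/2}(S)},\qquad \|q\|_4
$$

are bounded on $[0,T_k)$. So, as $t\uparrow T_k$, $\eta(t)$ converges in $H^{9/2}$ to an area-preserving embedding $\eta_*\in U$. Also, $\dot\eta(t)$ converges in $H^3$ to some $v_*$ with $\operatorname{div}_{\eta_*}v_*=0$. By weak compactness, $v_*\in H^{9/2}$ and $\kappa(\eta_*)\in H^{7/2}(S)$.

Arclength is an $H^4$ change of parameter, so the curvature of $\eta_*(S)$ is also $H^{7/2}$ as a function of arclength. Its tangent angle is then $H^{9/2}$, and the curve is of class $H^{11/2}$.

Apply local existence on $\eta_*(\Omega)$ with initial velocity $v_*\circ\eta_*^{-1}$, and compose the resulting solution with $\eta_*$. Positions and velocities match at $T_k$. This extends $(\eta,q)$ to a bounded solution on $[0,b]$ for some $b>T_k$. If $b$ is close to $T_k$, the extension stays in the open set $U$, so it is continuous by Lemma 5. This contradicts maximality. Hence $T_k>T$, and the Theorem is proved. ∎

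## 6. Two complements

### The hypothesis on $\mathscr E$ is automatic

The class $\mathscr E$ of [3] consists of the maps $(\mathrm{id}+\nabla f)\circ\beta$, where $\beta$ is an area-preserving $H^{9/2}$ diffeomorphism of $\overline\Omega$ and $f$ is a small $H^{11/2}$ solution of $\det(I+D^2f)=1$. Convergence "as a $C^1$ curve in $\mathscr E$" means there the convergence in our Theorem; see the end of the proof in [3, §7]. We check that $\eta_k(t)\in\mathscr E$ on $[0,T]$ for large $k$.

By (13) and Proposition 4, $\kappa(\eta_k)\to1$ in $H^{7/2}(S)$, uniformly on $[0,T]$. Integrating the Frenet equations and using (13) again, we see that $\eta_k(t)(S)$ is a polar graph $r=1+\rho(\theta)$ with $\rho\to0$ in $H^5(S)$. Consider

$$
(\rho,f,\lambda)\mapsto\Big(\det(I+D^2f)-1-\lambda,\ \ \big(|x+\nabla f|-1-\rho(\arg(x+\nabla f))\big)\big|_S\Big).
$$

Near the origin, this is a $C^1$ map

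$$
H^5(S)\times \big(H^{11/2}(\Omega)/\mathbb R\big)\times\mathbb R\to H^{7/2}(\Omega)\times H^4(S),
$$

because composition of an $H^5$ function with an $H^4$ diffeomorphism of $S$ is a $C^1$ operation into $H^4$ [7]. Its derivative in $(f,\lambda)$ at the origin is the Neumann isomorphism $(f,\lambda)\mapsto(\Delta f-\lambda,\partial_nf)$.

The implicit function theorem gives a small $f$ such that $\mathrm{id}+\nabla f$ maps $\Omega$ onto $\eta_k(t)(\Omega)$ with constant Jacobian $1+\lambda$. The two areas are equal, so $\lambda=0$. Now take $\beta=(\mathrm{id}+\nabla f)^{-1}\circ\eta_k(t)$.

With $T+1$ in place of $T$, this argument also applies to the extension built in Section 5. So the Theorem remains true if maximality is understood within $\mathscr E$.

### The rate is sharp

Let $p_0$ be the pressure of $\zeta$ at time zero. *If $p_0|_S$ is not constant, then $\sup_{[0,T]}d\ge c'k^{-1/2}$ for some $c'>0$ and all large $k$.*

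Indeed, differentiating $\kappa(\zeta)\equiv1$ twice, as in Lemma 2, gives

$$
R(0)=Q[u_0,u_0]=-(\partial_\alpha^2+1)\mathcal N(p_0|_S).
$$

The Fourier modes $j=\pm1$ of $p_0|_S$ vanish, since $\int_Sp_0n\,ds=-\int_\Omega\ddot\zeta(0)\,dx=0$. Hence $R(0)\ne0$ in $V^{1/2}$. Choose a smooth $g$, independent of $k$ and $t$, with $m(R,g)=1$ at $t=0$.

By (9) and Proposition 4, the function

$$
m(\ddot\kappa,g)=m(R,g)-k\,a(\kappa,g)
$$

has Lipschitz constant at most $C\sqrt k$ for $k\ge1$, and it equals $1$ at $t=0$. Consequently

$$
\frac d{dt}m(\dot\kappa,g)\ge 1-C\sqrt k\,t-Ck^{-1/2}.
$$

Integrate up to $t=\varepsilon k^{-1/2}$, with $\varepsilon>0$ small and fixed. For large $k$ this gives $m(\dot\kappa,g)\ge\frac12\varepsilon k^{-1/2}$ at that time. On the other hand, $\dot\kappa=B_\eta\dot\eta-B_\zeta\dot\zeta$, so $|m(\dot\kappa,g)|\le Cd$. This proves the claim.
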